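# Definable retractions over Henselian fields: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak proved that every nonempty closed definable subset of $K^n$, for $K$ a Henselian valued field of equicharacteristic zero, is a definable retract of $K^n$. His proof uses resolution of singularities and his closedness theorem. We give a short proof from elimination of field quantifiers and Hensel's lemma in one variable. The retraction sends each point to the nearest of finitely many candidates.

## 1. Introduction

"Definable" means definable with parameters. A *retraction* onto $A\subseteq K^n$ is a map $K^n\to A$ that is continuous in the valuation topology and fixes each point of $A$.

**Theorem 1** (Nowak [N1, Theorem 1.1]). *Let $K$ be a Henselian, nontrivially valued field of equicharacteristic zero and arbitrary rank, in the Denef–Pas language. For every nonempty closed definable set $A\subseteq K^n$ there is a definable retraction $r\colon K^n\to A$.*

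Nonemptiness is necessary, and is implicit in [N1]. The definable Tietze–Urysohn and Dugundji theorems of [N1] follow by extending a function $f$ on $A$ to $f\circ r$.

### Previous work

The proof in [N1] turns an algebraic set into a normal crossing divisor by resolution of singularities. It constructs a retraction onto the divisor and pushes it down through the blow-ups. Both of these steps use the closedness theorem, which says that projection along a power of the valuation ring maps closed definable sets to closed sets. That theorem in turn rests on cell decomposition and on relative quantifier elimination for ordered abelian groups. A Noetherian induction then passes from algebraic sets to definable sets. The later proofs for fields with analytic structure [N2, N3, N4] also use desingularization.

An early arXiv version of [N5] states a retraction theorem in a Hensel minimal setting, building on the separation theory developed in that paper. The later paper [N6] proves the extension theorem for 1-h-minimal fields by cell decomposition and dimension theory, but does not construct retractions.

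Over finite extensions of $\mathbb Q_p$, Cluckers and Martin [CM] constructed definable Lipschitz retractions. They use definable Skolem functions and finiteness of the residue field, neither of which is available in Theorem 1.

### What is new

We prove Theorem 1 in full from two classical facts, stated in Section 2. Both already underlie [N1]. Beyond them we use no resolution of singularities, closedness theorem, cell decomposition, dimension theory or Zariski topology.

The proof has two new steps.

1. It suffices to find finitely many *partial* maps such that, near each point of $A$, one of them is a continuous map into $A$ fixing that point (Lemma 2). The maps need not be compatible, and nothing is required at the edges of their domains. This is why singularities need no attention.
2. Such maps are obtained from retractions in one variable fewer, by counting the simple roots of a polynomial that lie outside $A$ (Section 4).

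Section 5, which is not needed for Theorem 1, extends the result to mixed characteristic and to Hensel minimal fields.

Some ingredients have precedents. The Gluing Lemma of [CM], which its authors say was inspired by Kuijpers, selects the nearest of finitely many globally defined Lipschitz retractions. Lemma 2 is a counterpart for partial maps. Moving to the nearest point of a finite fibre is used in [N6]. Closing a set of polynomials under differentiation is the familiar device from Thom's lemma.

## 2. Notation and the two inputs

Write the valuation multiplicatively as $|\cdot|$; its values need not be real. Let $\mathcal O$ be the valuation ring and $\mathfrak m$ its maximal ideal. On $K^n$ put $|z|=\max_i|z_i|$. This function is locally constant away from $0$.

A *ball* is a set $\{z:|z-c|\le|\varepsilon|\}$ with $c\in K^n$ and $\varepsilon\in K^\times$. By the ultrametric inequality, balls are clopen, and two balls that meet are nested. A point of a ball is strictly nearer to every point of that ball than to any point outside it.

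Roots are always taken in $K$. A root $b$ of $P$ is *simple* if $P'(b)\ne0$. In particular, the zero polynomial has no simple roots.

The first input is a special case of Hensel's lemma [EP, Theorem 4.1.3].

**(H)** *Every polynomial in $T+\mathfrak m[T]$ has a root in $\mathcal O$.*

The second is Pas's theorem [P, Theorem 4.1] that Henselian fields of equicharacteristic zero eliminate field quantifiers in the Denef–Pas language. Thus, for each definable $A\subseteq K^n$, there is a finite set $F$ of polynomials over $K$ such that whether $z\in A$ depends only on the values $|f(z)|$ and the angular components $\operatorname{ac}f(z)$, for $f\in F$.

If $f(c)\neq0$, then $f(z)\in f(c)(1+\mathfrak m)$ for $z$ near $c$. So $|f|$ and $\operatorname{ac}f$ are constant near $c$. This gives the only consequence we need, an observation essentially due to van den Dries [vdD].

**(Q)** *For each definable $A\subseteq K^n$ there is a finite set $F$ of polynomials with the following property. For $c\in A$, put $F_c=\{f\in F:f(c)=0\}$. Then every common zero of $F_c$ sufficiently near $c$ lies in $A$.*

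This property is preserved when $F$ is enlarged.

## 3. Two lemmas

**Lemma 2** (nearest candidate). *Let $A\subseteq K^n$ be nonempty, closed and definable. Let $p_1,\dots,p_m$ be definable partial maps from $K^n$ to $K^n$. Suppose that every $c\in A$ is fixed by some $p_j$ that is defined, continuous and $A$-valued on a neighbourhood of $c$. Then there is a definable retraction $K^n\to A$.*

*Proof.* Add a constant map $p_0\colon K^n\to A$. For $0\le i\le m$, let $W_i$ be the union of all balls **that meet $A$** and on which $p_i$ is defined, continuous and $A$-valued. These are first-order conditions, so $W_i$ is definable. It is open, and $W_0=K^n$.

Given $z\in K^n$, consider the indices $i$ with $z\in W_i$. Let $i(z)$ be the one that minimizes $|p_i(z)-z|$, taking the least index in case of a tie. Put
$$r(z)=p_{i(z)}(z).$$
This is a definable map $K^n\to A$. We check it at each point $c\in K^n$.

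Suppose $c\in A$, and take $p_j$ as in the hypothesis. Then $c\in W_j$, and for $z\in W_j$ we have
$$|r(z)-z|\le|p_j(z)-z|.$$
The right side vanishes at $c$ and tends to $0$ as $z\to c$. So $r(c)=c$ and $r$ is continuous at $c$.

Suppose $c\notin A$, and take a ball $E\ni c$ disjoint from $A$. A ball that meets both $A$ and $E$ is not contained in $E$, so it contains $E$. Hence each $W_i$ either contains $E$ or is disjoint from it. When $W_i\supseteq E$, the map $z\mapsto p_i(z)-z$ is continuous and nowhere zero on $E$, so $|p_i(z)-z|$ is constant near $c$. Therefore $i(z)$ is constant near $c$, and $r$ is continuous at $c$. ∎

The second lemma is the standard continuity of simple roots. We include its proof for completeness. Write $X=(X_1,\dots,X_n)$, and let $Y$ be one further variable.

**Lemma 3.** *Let $h\in K[X,Y]$, let $a\in K^n$, and let $b$ be a simple root of $h(a,Y)$. There are an open set $N\ni a$ and a ball $D\ni b$ such that, for each $x\in N$, the polynomial $h(x,Y)$ has exactly one root $s(x)$ in $D$. This root is simple, and $s$ is continuous on $N$.*

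*Proof.* For $\varepsilon\in K^\times$ put
$$H(x,T)=\frac{h(x,b+\varepsilon T)}{\varepsilon\,\partial_Yh(a,b)}.$$
Then $H(a,T)=T+\sum_{j\ge2}c_j\varepsilon^{j-1}T^j$, where the $c_j$ do not depend on $\varepsilon$. So, for small enough $\varepsilon$, the open set
$$N=\{x:H(x,T)\in T+\mathfrak m[T]\}$$
contains $a$. For $x\in N$ and $u,u'\in\mathcal O$ we have
$$|H(x,u)-H(x,u')|=|u-u'|,\qquad |\partial_TH(x,u)|=1.$$
Together with (H), this shows that $H(x,T)$ has exactly one root $t(x)$ in $\mathcal O$, and that this root is simple. For $x_0\in N$ it also gives
$$|t(x)-t(x_0)|=|H(x,t(x_0))|\to0\quad\text{as }x\to x_0.$$
Take $D=b+\varepsilon\mathcal O$ and $s=b+\varepsilon t$. ∎

## 4. Proof of Theorem 1

We use induction on $n$. The case $n=0$ is trivial, since $K^0$ is a point. Assume the theorem for $K^n$. For each nonempty closed definable $C\subseteq K^n$, fix a definable retraction $\rho_C\colon K^n\to C$.

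Let $A\subseteq K^n\times K$ be nonempty, closed and definable. Take a finite set $F\subseteq K[X,Y]$ as in (Q), enlarged so that it is closed under $\partial_Y$.

For each $(a,b)\in A$ we construct a definable partial map $p$ that fixes $(a,b)$ and is defined, continuous and $A$-valued near $(a,b)$. Only finitely many different maps will occur, so Lemma 2 will finish the proof.

**Case 1: there is no $f\in F$ such that $b$ is a simple root of $f(a,Y)$.**

Then the set $J=\{f\in F:f(a,b)=0\}$ is closed under $\partial_Y$. So for $f\in J$, the polynomial $f(a,Y)$ and all its derivatives vanish at $b$. Since $K$ has characteristic zero, $f(a,Y)$ is the zero polynomial. Thus $a$ belongs to the closed definable set
$$C=\{x\in K^n: f(x,Y)\text{ is the zero polynomial for all }f\in J\}.$$
Put
$$p(x,y)=(\rho_C(x),\,y).$$
This map is continuous and fixes $(a,b)$, and its values are common zeros of $J$. By (Q), it is $A$-valued near $(a,b)$. It depends only on the subset $J$ of $F$, so finitely many maps occur in this case.

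**Case 2: $b$ is a simple root of $h(a,Y)$ for some $h\in F$.**

For $x\in K^n$ let
$$R(x)=\{y\in K: y\text{ is a simple root of }h(x,Y)\text{ and }(x,y)\notin A\}.$$
This set has at most $\deg_Yh$ elements. Put
$$k=\#R(a),\qquad C=\{x\in K^n:\#R(x)\le k\}.$$
The set $C$ is definable and contains $a$.

*The set $C$ is closed.* Given $x_0\in K^n$, apply Lemma 3 to each of the $l=\#R(x_0)$ elements of $R(x_0)$. This gives simple roots $s_1(x),\dots,s_l(x)$ of $h(x,Y)$ that depend continuously on $x$ near $x_0$. They are distinct at $x_0$, and the complement of $A$ is open. Hence
$$s_1(x),\dots,s_l(x)\ \text{ are distinct elements of }R(x)\text{ for all }x\text{ near }x_0.\tag{1}$$
So $\#R(x)\ge\#R(x_0)$ near $x_0$, and the complement of $C$ is open.

*Over $C$, the root $b$ stays in $A$.* Let $D$ and $s$ be given by Lemma 3 for the root $b$ of $h(a,Y)$. Apply (1) with $x_0=a$, so that $l=k$. For $x\in C$ near $a$ it forces $R(x)=\{s_1(x),\dots,s_k(x)\}$. Since $s(a)=b\notin R(a)$, continuity shows that $s(x)$ differs from every $s_i(x)$ for $x$ near $a$. Thus $s(x)$ is a simple root that is not in $R(x)$. In other words,
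$$(x,s(x))\in A\quad\text{for all }x\in C\text{ near }a.\tag{2}$$

Now put
$$p(x,y)=\bigl(\rho_C(x),\ \text{the root of }h(\rho_C(x),Y)\text{ nearest to }y\bigr),$$
defined whenever there is a unique nearest root. This is a definable partial map.

If $x$ is near $a$, then $\rho_C(x)$ lies in $C$ and is near $a$. So $s(\rho_C(x))$ is the only root of $h(\rho_C(x),Y)$ in the ball $D$, and hence is the unique nearest root to any $y\in D$. On a neighbourhood of $(a,b)$ we therefore have
$$p(x,y)=\bigl(\rho_C(x),\,s(\rho_C(x))\bigr).$$
So $p$ fixes $(a,b)$, and near that point it is continuous and, by (2), $A$-valued. The map $p$ depends only on $h\in F$ and the integer $k\le\deg_Yh$. Hence finitely many maps occur in this case too.

Lemma 2 now gives a definable retraction $K^{n+1}\to A$. ∎

**Example.** For the cusp $A=\{y^2=x^3\}$, take $F=\{Y^2-X^3,\,2Y,\,2,\,0\}$. The proof produces two maps. Away from the origin we have $h=Y^2-X^3$ and $C=K$, and $p$ replaces $y$ by the nearest square root of $x^3$. At the origin we have $h=2Y$ and $C=\{0\}$, and $p$ is the constant map $(0,0)$.

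## 5. Two extensions

### Mixed characteristic and other languages

The proof used only (H), (Q), the definability of $\mathcal O$, and $\operatorname{char}K=0$.

By [F, Proposition 4.3], Henselian fields of characteristic zero eliminate field quantifiers relative to the leading term sorts $K^\times/(1+d\,\mathfrak m)\cup\{0\}$, for integers $d\geq 1$. These sorts may carry arbitrary extra structure. The quotient maps are locally constant on $K^\times$, so (Q) follows as in Section 2. Property (Q) also passes to reducts.

Hence Theorem 1 holds, with the same proof, for every nontrivially valued Henselian field of characteristic zero and any residue characteristic. The language may be that of pure valued fields, or may include any extra structure on the leading term sorts. No angular component is needed.

### Hensel minimal fields

Lemma 2 holds in every expansion of a nontrivially valued field. Combined with a cell decomposition theorem of Johnson, it gives a more general result.

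**Theorem 4.** *Let $K$ be an expansion of a nontrivially valued field. Suppose that, in every elementary extension, every infinite definable subset of the field has nonempty interior. Then every nonempty closed definable $A\subseteq K^n$ admits a definable retraction $K^n\to A$.*

*Proof.* It is a first-order statement that a given formula defines a retraction onto $A$ for some value of its parameters. So we may pass to a sufficiently saturated elementary extension.

The hypothesis says that the theory is *visceral*. By the cell decomposition theorem stated in [J, §1.1], $A$ is a finite union of definable sets $S$ of the following form. After a permutation of coordinates, $S\subseteq U\times K^{n-k}$ with $U\subseteq K^k$ open. Locally over $U$, the set $S$ is the union of the graphs of finitely many continuous functions $g_1,\dots,g_l$ with pairwise distinct values.

For each such $S$, put $p_S(x,y)=(x,y')$, where $y'$ is the unique point of the fibre $S_x$ nearest to $y$, when there is one. Let $(a,b)\in S$, say $b=g_1(a)$. Choose a ball $D\ni b$ that contains no other $g_j(a)$. Since $D$ is clopen, $S_x\cap D=\{g_1(x)\}$ for $x$ near $a$. Hence $p_S(x,y)=(x,g_1(x))$ near $(a,b)$. Lemma 2 therefore applies to the maps $p_S$. ∎

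Theorem 4 covers the Hensel minimal fields of [CHR], because in those fields every definable subset of $K$ is a union of a finite set and a family of balls. In [N6], definable retractions in that setting are described as "less plausible due to the lack of Skolem functions". The obstruction noted there is that a ball definable without parameters may contain no point definable without parameters. Theorem 4 shows that retractions always exist once parameters are allowed, as they are in [N1].
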